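\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\mad}{mad}
\newcommand{\chil}{\chi_i^{\ell}}

\title{Sharp maximum average degree thresholds for injective coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cranston, Kim and Yu proved that a graph $G$ of maximum degree $\Delta\ge3$ has injective chromatic number $\Delta$ if $\mad(G)<42/19$, and at most $\Delta+1$ if $\mad(G)\le 5/2$. We find the best possible form of both statements. First, $\Delta$ colors suffice if $\mad(G)<3\Delta/(\Delta+1)$. This is sharp for every $\Delta\ge3$, and for $\Delta\ge4$ it also holds for list coloring. Second, $\Delta+1$ colors suffice if $\mad(G)<28/11$, and this constant is sharp. We also improve the girth and degree conditions known to give $\chi_i=\Delta$ for planar graphs. In particular, subcubic planar graphs are injectively $3$-colorable from girth $16$ (previously $19$). They are injectively $4$-colorable from girth $9$ (previously $10$).
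\end{abstract}

\section{Introduction}

Graphs are finite and simple unless stated otherwise. A vertex coloring of $G$ is \emph{injective} if any two vertices with a common neighbor get different colors. Equivalently, it is a proper coloring of the graph $G^{(2)}$ on $V(G)$ in which two vertices are adjacent when they have a common neighbor in $G$. Let $\chi_i(G)$ and $\chil(G)$ be the chromatic number and the list chromatic number of $G^{(2)}$. Then $\Delta\le\chi_i(G)\le\chil(G)$, where $\Delta=\Delta(G)$ is the maximum degree. We write $e(S)$ for the number of edges of $G[S]$, and $\mad(G)$ for the maximum of $2e(S)/|S|$ over nonempty $S\subseteq V(G)$.

\subsection*{Previous results}

Cranston, Kim and Yu~\cite{CKY} proved, for $\Delta\ge 3$, that $\mad(G)\le\frac52$ implies $\chi_i(G)\le\Delta+1$, and that $\mad(G)<\frac{42}{19}$ implies $\chi_i(G)=\Delta$. To our knowledge these are still the best bounds valid for all $\Delta\ge3$. For $\Delta\ge4$ they showed that $\mad(G)\le\frac94$ implies $\chi_i(G)=\Delta$.

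For larger degrees, the strongest results we know are due to Bonamy, L\'ev\^eque and Pinlou. In~\cite{BLP1} they color the square of $G$ with $\Delta+1$ colors when $\mad(G)$ is less than $\frac73,\frac{12}5,\frac52,\frac{18}7$ and $\Delta$ is at least $4,5,6,8$, respectively. They note that most of their results transfer to list injective coloring with one color fewer. In~\cite{BLP2} they prove that $\mad(G)<3-\varepsilon$ implies $\chil(G)=\Delta$ when $\Delta$ is large. Their argument uses $\Delta\ge3/\varepsilon^2$, for $\varepsilon\le\frac1{20}$.

For planar graphs of girth at least $g$, the best conditions we know for $\chi_i=\Delta$ appear in the table below; see also the summary by La and \v{S}torgel~\cite{LS}. The bound $\chi_i\le\Delta+1$ was known for $g\ge10$ (Lu\v{z}ar, \v{S}krekovski and Tancer~\cite{LST}), and for $g\ge9$ when $\Delta\ge4$~\cite{CKY}.

\subsection*{New results}

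\begin{theorem}\label{thm:main}
Let $k\ge3$, and let $G$ be a graph with $\Delta(G)\le k$ and
\[
\mad(G)<\frac{3k}{k+1}.
\]
Then $\chi_i(G)\le k$. If $k\ge4$, then $\chil(G)\le k$. For every $k\ge3$ there is a graph with $\Delta=k$, $\mad=3k/(k+1)$ and $\chi_i>k$.
\end{theorem}

For $\Delta=3,4,5,6$ the exact thresholds are therefore $\frac94,\frac{12}5,\frac52,\frac{18}7$. For $\Delta\ge4$, the condition $\mad(G)<3-\varepsilon$ forces $\chil(G)=\Delta$ if and only if $\Delta\ge3/\varepsilon-1$. This replaces the quadratic bound of~\cite{BLP2} by the exact one.

\begin{theorem}\label{thm:plus}
If $\mad(G)<\frac{28}{11}$, then $\chi_i(G)\le\Delta+1$. There is a graph with $\Delta=3$, $\mad=\frac{28}{11}$ and $\chi_i>4$. If $\Delta\ge4$ and $\mad(G)<\frac{18}7$, then $\chil(G)\le\Delta+1$.
\end{theorem}

For subcubic graphs we can allow large subgraphs to be denser.

\begin{theorem}\label{thm:cubic}
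Let $\Delta(G)\le3$.
\begin{itemize}
\item[(a)] If $8|S|-7e(S)\ge2$ for all nonempty $S\subseteq V(G)$, then $\chi_i(G)\le3$.
\item[(b)] If $9|S|-7e(S)\ge6$ for all nonempty $S\subseteq V(G)$, then $\chi_i(G)\le4$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:planar}
Let $G$ be planar with girth at least $g$. If $g\ge9$, then $\chi_i(G)\le\Delta+1$. Under each condition in the last column of the table, $\chi_i(G)=\Delta$, and also $\chil(G)=\Delta$ if $\Delta\ge4$.
\end{corollary}

\begin{center}
\begin{tabular}{c|l|c}
$g$ & previous condition & new condition\\\hline
7 & $\Delta\ge16$ \cite{BI} & $\Delta\ge14$\\
8 & $\Delta\ge10$ \cite{BI} & $\Delta\ge8$\\
9 & $\Delta\ge9$ \cite{BLY}; $\Delta\ge8$ by the transfer in \cite{BLP1} & $\Delta\ge6$\\
10 & $\Delta\ge6$ \cite{BI} & $\Delta\ge5$\\
12 & $\Delta\ge5$ \cite{BI} & $\Delta\ge4$\\
16 & $\Delta\ge4$ \cite{CKY}; $\Delta=3$ needed $g\ge19$ \cite{LST} & $\Delta\ge3$
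\end{tabular}
\end{center}

\begin{proof}
By Euler's formula, each $G[S]$ is a forest or satisfies $e(S)\le\frac{g}{g-2}(|S|-2)$. Thus $\mad(G)<2g/(g-2)$, and $2g/(g-2)\le3\Delta/(\Delta+1)$ when $\Delta(g-6)\ge2g$. So Theorems~\ref{thm:main} and~\ref{thm:plus} give all assertions with $\Delta\ge4$. The same edge bound gives the hypothesis of Theorem~\ref{thm:cubic}(a) when $g\ge16$, and that of Theorem~\ref{thm:cubic}(b) when $g\ge9$. This settles $\Delta=3$. For $\Delta\le2$, greedy coloring gives $\chi_i\le\Delta(\Delta-1)+1\le\Delta+1$.
\end{proof}

We do not claim that the planar bounds are optimal. For $\Delta=3$ the sharp thresholds are proved only for ordinary coloring; Remark~\ref{rem:list} gives a list version with $\frac{20}9$ in place of $\frac94$.

There are two main tools. The first is a list coloring lemma for a forest together with disjoint cliques (Lemma~\ref{lem:ext}). It yields an exact global count (Lemma~\ref{lem:count}) in place of the count of ``weak components'' in~\cite{BLP2}, which builds on~\cite{BKW}. The second is an edge bound for $4$-critical graphs (Theorem~\ref{thm:crit}), proved by the potential method of Kostochka and Yancey~\cite{KY4}. A graph is \emph{$j$-critical} if it is not $(j-1)$-colorable but all its proper subgraphs are.

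Besides Hall's theorem we use two known results, both only in Section~\ref{sec:plus}.

\medskip\noindent
\textbf{Theorem A} (Borodin~\cite{B}; Erd\H{o}s, Rubin and Taylor~\cite{ERT}).
\emph{A $2$-connected graph that is neither complete nor an odd cycle is colorable from any lists with $|L(v)|\ge d(v)$ for all $v$.}

\medskip\noindent
\textbf{Theorem B} (Kostochka and Yancey~\cite{KY}).
\emph{A $5$-critical graph on $n$ vertices has at least $(9n-5)/4$ edges.}

\section{The extremal examples}

Let $\Theta_k$ consist of two vertices $u,v$ joined by $k\ge3$ internally disjoint paths of length $3$. This example appears in~\cite{LST}. The set $N(v)\cup\{u\}$ is a clique in $\Theta_k^{(2)}$, so $\chi_i(\Theta_k)>k$. A subgraph of largest average degree has minimum degree at least $2$, so it is a union of $j\le k$ of the paths. Its average degree is $3j/(j+1)$. Hence $\mad(\Theta_k)=3k/(k+1)$, and Theorem~\ref{thm:main} is sharp.

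Let $M$ be the bipartite incidence graph of the points $0,1,2,3,4$ and the sets
\[
\{0,1,2\},\ \{0,3,4\},\ \{1,3\},\ \{1,4\},\ \{2,3\},\ \{2,4\}.
\]
It has $11$ vertices, $14$ edges and maximum degree $3$. Any two points lie in exactly one common set, so $\chi_i(M)\ge5$ and $M$ has girth at least $6$.

The graph $M$ is connected and bridgeless, with cycle rank $4$. A proper connected subgraph on $p$ vertices therefore has at most $p+2$ edges. If $p\ge8$, its average degree is at most $\frac52$. If $p\le7$, the girth condition allows at most one cycle, so its average degree is at most $2$. Hence $\mad(M)=\frac{28}{11}$, as required in Theorem~\ref{thm:plus}.

\section{The critical hypergraph}\label{sec:setup}

All our upper bounds use the following setup. Suppose that $G$ has no injective coloring from some lists $L$ of size $k\ge\Delta$. Choose a minimal set $X\subseteq V(G)$ such that $\Gamma=G^{(2)}[X]$ is not $L$-colorable. Let $Y$ be the set of vertices of $G$ with at least two neighbors in $X$. The sets $N_G(y)\cap X$ for $y\in Y$, counted with multiplicity, are the \emph{hyperedges}. Hyperedges of size $2$ are \emph{pairs}, those of size $3$ are \emph{triples}, and those of size at least $3$ are \emph{large}.

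Each hyperedge has size between $2$ and $\Delta$, and each vertex lies in at most $\Delta$ hyperedges. Two vertices are adjacent in $\Gamma$ exactly when they lie in a common hyperedge. By minimality, every $x\in X$ satisfies
\begin{equation}\label{eq:deg}
\sum_{B\ni x}(|B|-1)\ \ge\ d_\Gamma(x)\ \ge\ k,
\end{equation}
where $B$ ranges over hyperedges. In particular, $x$ lies in at least two hyperedges. If the sum in~\eqref{eq:deg} equals $k$, then $d_\Gamma(x)=k$ and any two hyperedges containing $x$ meet only in $x$. If all lists are equal, then $\Gamma$ contains a $(k+1)$-critical subgraph, which is spanning by the minimality of $X$.

Put $n=|X|$, $m=|Y|$ and $I=\sum_B|B|$.

\begin{lemma}\label{lem:transfer}
We have $\mad(G)\ge 2I/(n+m)$. Also, if $\alpha,\beta,\gamma\ge0$ and $\alpha|S|-\beta e(S)\ge\gamma$ for all nonempty $S\subseteq V(G)$, then $\alpha(n+m)-\beta I\ge\gamma$.
\end{lemma}

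\begin{proof}
The number $I$ counts the ordered pairs $(x,y)\in X\times Y$ with $xy\in E(G)$. An edge is counted twice only if both its ends lie in $X\cap Y$. Thus $I\le e(X\cup Y)+e(X\cap Y)$, while $n+m=|X\cup Y|+|X\cap Y|$. Both assertions follow.
\end{proof}

\section{Theorem~\ref{thm:main} for $k\ge4$}

\subsection{Coloring a forest together with cliques}

A \emph{system} consists of:
\begin{itemize}
\item a forest $F$ and a partition of $V(F)$ into \emph{classes}, some of which are designated \emph{tight};
\item for each tight class $Q$, a component $T_Q$ of $F$ that meets $Q$, with different tight classes receiving different components;
\item a \emph{root} in each remaining component of $F$. We call these components \emph{rooted}.
\end{itemize}
For tight classes $Q,Q'$, write $Q\to Q'$ if $T_Q$ meets $Q'$. The system is \emph{good} if every tight class can be reached by a directed path, possibly of length $0$, from a tight class that meets a rooted component. Let $F^+$ be obtained from $F$ by making each class a clique. Below, $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.

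\begin{lemma}\label{lem:ext}
In a good system, suppose that for every class $C$ and every $v\in C$,
\begin{equation}\label{eq:lists}
|L(v)|\ge |C|+1-[C\text{ is tight}]-[v\text{ is a root}].
\end{equation}
Then $F^+$ is $L$-colorable.
\end{lemma}

\begin{proof}
We use induction on $|V(F)|$; the empty case is trivial. Whenever we pass to a subforest, we intersect the classes with its vertex set and discard empty classes.

A nonempty good system has a rooted component. Choose a vertex $a$ of such a component that has no children. Then either $a$ is a root with no neighbor in $F$, or $a$ is not a root and has exactly one neighbor in $F$. Let $Q$ be the class of $a$.

Suppose that $Q$ is not tight. Deleting $a$ leaves a good system, which we color by induction. The degree of $a$ in $F^+$ is at most $|Q|-[a\text{ is a root}]<|L(a)|$, so the coloring extends to $a$.

Now suppose that $Q$ is tight. Let $\mathcal D$ be the set of tight classes reachable from $Q$, including $Q$. Put
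\[
U=\bigcup_{C\in\mathcal D}V(T_C),\qquad W=U\cup\{a\}.
\]
A tight class meets $W$ if and only if it belongs to $\mathcal D$.

\smallskip
\emph{Step 1: color $F^+-W$.} In $F-W$, designate as tight only the tight classes outside $\mathcal D$. Keep their assigned components, and keep the surviving roots. A directed path that ends outside $\mathcal D$ avoids $\mathcal D$, so all its classes avoid $W$. Hence the new system is good. Each class of $\mathcal D$ has lost a vertex, so \eqref{eq:lists} holds for it although it is no longer tight. Color $F^+-W$ by induction.

For $v\in W$, let $L'(v)$ consist of the colors in $L(v)$ not used on its neighbors. No vertex of $U$ is a root or has an $F$-neighbor outside $U$. Therefore
\begin{equation}\label{eq:rest}
|L'(v)|\ge|C\cap W|+1-[C\text{ is tight}]\qquad\text{for every original class $C$ and } v\in C\cap U.
\end{equation}
Put $p=|Q\cap W|$. For both possible kinds of vertex $a$, we have $|L'(a)|\ge p-1$.

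\smallskip
\emph{Step 2: color one vertex of $T_Q$.} Choose $z\in Q\cap V(T_Q)$. Then $z\ne a$ and $|L'(z)|\ge p$. Color $z$ from $L'(z)$ so that $a$ still has at least $p-1$ available colors. Any color works if $|L'(a)|\ge p$. Otherwise use a color of $L'(z)\setminus L'(a)$.

\smallskip
\emph{Step 3: color $U\setminus\{z\}$.} In $F[U]-z$, designate as tight the classes coming from $\mathcal D\setminus\{Q\}$, and keep their assigned components. The other components are those of $T_Q-z$. Root each of them at its $F$-neighbor of $z$.

This system is good. Indeed, for $C\in\mathcal D\setminus\{Q\}$ take a shortest path $Q\to C_1\to\dots\to C$. The class $C_1$ differs from $Q$, so it meets $T_Q$ in a vertex other than $z$. The path from $C_1$ to $C$ survives in the new system.

The remaining lists satisfy~\eqref{eq:lists}. For vertices outside $Q$ this follows from~\eqref{eq:rest}, since among them only the new roots are adjacent to $z$. The class coming from $Q$ has $p-2$ vertices, each with at least $p-1$ available colors. So we can color $U\setminus\{z\}$ by induction.

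\smallskip
Only $p-2$ neighbors of $a$ were colored in Step 3, so a color remains for $a$.
\end{proof}

\subsection{Counting trees}

Return to the setup of Section~\ref{sec:setup}, with $k\ge3$. Let $P$ be the multigraph on $X$ whose edges are the pairs. A \emph{private tree} is a component of $P$ that is a tree (in particular, has no parallel edges) and in which every vertex lies in at most one large hyperedge. Let $q$ be the number of hyperedges of size $k$.

\begin{lemma}\label{lem:count}
There are at most $q$ private trees.
\end{lemma}

\begin{proof}
For a family $\mathcal S$ of private trees, let $N(\mathcal S)$ be the family of hyperedges of size $k$ that meet a member of $\mathcal S$. If the lemma fails, choose a minimal $\mathcal S$ with $|N(\mathcal S)|<|\mathcal S|$, and fix $T_0\in\mathcal S$. By minimality and Hall's theorem, the trees of $\mathcal S\setminus\{T_0\}$ can be matched to distinct members of $N(\mathcal S)$ that they meet. Since $|N(\mathcal S)|\le|\mathcal S|-1$, every $B\in N(\mathcal S)$ is matched to some tree $T_B$.

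Let $F$ be the union of the trees in $\mathcal S$, and let $S=V(F)$. We define a system on $F$. Its classes are the nonempty sets $B\cap S$ with $B$ large, together with a singleton for each vertex of $S$ in no large hyperedge. These sets partition $S$ because the trees are private. The class $B\cap S$ is tight if $|B|=k$, and its assigned component is then $T_B$. Root $T_0$ arbitrarily.

Let $\mathcal K\subseteq N(\mathcal S)$ correspond to the tight classes reachable from tight classes meeting $T_0$. The family $\mathcal S'=\{T_0\}\cup\{T_B:B\in\mathcal K\}$ has $N(\mathcal S')\subseteq\mathcal K$, so $|N(\mathcal S')|<|\mathcal S'|$. By minimality $\mathcal S'=\mathcal S$. Thus $\mathcal K=N(\mathcal S)$, and the system is good.

By the minimality of $X$, we can $L$-color $\Gamma-S$. No pair joins $S$ to $X\setminus S$. Hence a vertex of a class $B\cap S$ retains at least
\[
k-|B\setminus S|=|B\cap S|+(k-|B|)
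\]
colors, and a vertex of $S$ in no large hyperedge retains all $k$ colors. So \eqref{eq:lists} holds. Since $\Gamma[S]=F^+$, Lemma~\ref{lem:ext} extends the coloring to $\Gamma$, a contradiction.
\end{proof}

\subsection{The density bound}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k\ge4$]
Suppose that $\Delta\le k<\chil(G)$, and use the setup above. By Lemma~\ref{lem:transfer} it suffices to prove that $4(k+1)I-6k(n+m)\ge0$. Define
\[
w(j)=4k+4-\frac{6k}{j}\quad(2\le j<k),\qquad w(k)=4k-4,\qquad c(x)=\sum_{B\ni x}w(|B|)-6k.
\]
For a hyperedge $B$ we have $4(k+1)|B|-6k=|B|\,w(|B|)+2k\,[\,|B|=k\,]$. Therefore
\begin{equation}\label{eq:total}
4(k+1)I-6k(n+m)=2kq+\sum_{x\in X}c(x).
\end{equation}
We claim that
\begin{equation}\label{eq:local}
c(x)\ge
\begin{cases}
k\,(d_P(x)-2)&\text{if $x$ lies in at most one large hyperedge,}\\
k\,d_P(x)&\text{otherwise.}
\end{cases}
\end{equation}
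Put $r=d_P(x)$ and $\sigma=4r+\sum w(|B|)$, where the sum is over the large hyperedges containing $x$. Since $w(2)=k+4$, we have $c(x)=kr+\sigma-6k$. So we need $\sigma\ge4k$ in the first case and $\sigma\ge6k$ in the second. As $k\ge4$, we have $w(j)\ge2k+4$ for $3\le j\le k$.

\begin{itemize}
\item If $x$ lies in no large hyperedge, then $r\ge k$ by~\eqref{eq:deg}, so $\sigma\ge4k$.

\item Suppose that $x$ lies in exactly one, of size $j$. Then $r\ge k+1-j$. If $j=k$, then $\sigma\ge4+(4k-4)=4k$. If $j<k$, then
\[
\sigma\ge4k+4(k+2-j)-6k/j\ge4k,
\]
because $j(k+2-j)=2k+(j-2)(k-j)\ge2k$.

\item Suppose that $x$ lies in exactly two, of sizes $j\le j'$. If $j'=k$, then $\sigma\ge(2k+4)+(4k-4)=6k$. Otherwise put $h=j+j'-3\ge3$. From $(j-3)(j'-3)\ge0$ we get $jj'\ge3h$, and hence $1/j+1/j'\le1/3+1/h$. Thus
\[
\sigma\ge6k+4(r+2)-6k/h.
\]
By~\eqref{eq:deg}, $r+h\ge k-1$. So $4(r+2)h\ge8(r+h)\ge8(k-1)\ge6k$, which gives $\sigma\ge6k$.

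\item If $x$ lies in at least three, then $\sigma\ge3(2k+4)>6k$.
\end{itemize}
This proves~\eqref{eq:local}.

For a component $C$ of $P$, the sum $\sum_{x\in V(C)}(d_P(x)-2)$ equals $-2$ if $C$ is a tree and is nonnegative otherwise. By~\eqref{eq:local}, the sum of $c(x)$ over $C$ is at least $-2k$ if $C$ is a private tree and is nonnegative otherwise. Lemma~\ref{lem:count} now gives $\sum_xc(x)\ge-2kq$, so \eqref{eq:total} is nonnegative.
\end{proof}

\begin{remark}\label{rem:list}
If $\Delta\le3$ and $\mad(G)<\frac{20}9$, then $\chil(G)\le3$. To see this, take $k=3$ and let $b(x)$ be the number of triples containing $x$. Then
\[
9I-10(n+m)=2q+\sum_{x\in X}\bigl(4d_P(x)+5b(x)-10\bigr).
\]
Since $d_P(x)+2b(x)\ge3$, each summand is at least $d_P(x)-2$. It is at least $d_P(x)$ if $b(x)\ge2$. As above, Lemma~\ref{lem:count} shows that the right side is nonnegative, contradicting Lemma~\ref{lem:transfer}.
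\end{remark}

\section{Three colors}

We use the following observation twice.

\begin{itemize}
\item[$(*)$] Let $abz$ be a triangle in which $a$ and $b$ have degree $3$, with third neighbors $a'$ and $b'$. A proper $3$-coloring $\varphi$ of the graph without $a,b$ extends to $a,b$ unless $\varphi(a')=\varphi(b')\ne\varphi(z)$.
\end{itemize}

Indeed, $a$ and $b$ each have an available color. The extension fails only if both have the same single available color.

\subsection{Edge-disjoint triangles in $4$-critical graphs}

The next proof follows the scheme of~\cite{KY4} with a different potential. Potentials that count vertex-disjoint triangles, with the opposite sign, are used for example in~\cite{MS}.

\begin{theorem}\label{thm:crit}
If $F$ is $4$-critical and $\mathcal T$ is a family of pairwise edge-disjoint triangles in $F$, then
\[
2|E(F)|\ge3|V(F)|+|\mathcal T|-1.
\]
\end{theorem}

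\begin{proof}
Take a counterexample $(F,\mathcal T)$ with fewest vertices, and let $V=V(F)$. For a subgraph $J$ of $F$ put
\[
\rho(J)=3|V(J)|-2|E(J)|+|\{T\in\mathcal T:T\subseteq J\}|,
\]
and write $\rho(R)=\rho(F[R])$ for $R\subseteq V$. Thus $\rho(V)\ge2$. Each edge lies in at most one member of $\mathcal T$, so adding an edge decreases $\rho$. In particular, $\rho(V(J))\le\rho(J)$. Four vertices cannot contain two edge-disjoint triangles, so $F\ne K_4$ and $|V|\ge5$.

\medskip
\emph{Claim 1. If $4\le|R|<|V|$, then $\rho(R)\ge4$.}

Suppose not, and choose a largest such $R$ with $\rho(R)\le3$. If a vertex $v\notin R$ has $d\ge2$ neighbors in $R$, then
\[
\rho(R\cup\{v\})\le\rho(R)+3-2d+\lfloor d/2\rfloor\le\rho(R).
\]
By maximality, $R\cup\{v\}=V$. Then $d\ge3$, because $F$ is $4$-critical, and the same estimate gives $\rho(V)\le\rho(R)-2\le1$. This is a contradiction. So every vertex outside $R$ has at most one neighbor in $R$.

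Fix a proper $3$-coloring $\varphi$ of $F[R]$. Form $F'$ from $F$ by replacing $F[R]$ with a triangle $Z=z_1z_2z_3$, and replacing each edge $vu$ with $v\notin R$ and $u\in R$ by $vz_{\varphi(u)}$. The edges of $F'$ not in $Z$ correspond bijectively to the edges of $F$ not in $F[R]$. A $3$-coloring of $F'$ would give one of $F$, so $F'$ has a $4$-critical subgraph $W$. It has fewer vertices than $F$, and it has a vertex outside $Z$. It also meets $Z$, since $F-R$ is $3$-colorable.

Let $J\subseteq F$ consist of $F[R]$, the vertices of $W$ outside $Z$, and the edges corresponding to $E(W)\setminus E(Z)$. A member of $\mathcal T$ contained in $J$ but not in $F[R]$ has at most one vertex in $R$. It therefore corresponds to a triangle of $W$ using no edge of $Z$. These triangles, together with $Z$ if $Z\subseteq W$, are pairwise edge-disjoint. Let $\rho'$ be the potential on subgraphs of $W$ defined by this family.

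By the minimality of $F$, we have $\rho'(W)\le1$. Also $\rho'(W\cap Z)\ge3$: the value is $3$ if $W\cap Z$ has one vertex, and at least $4$ if it has two or three. Hence
\[
\rho(V(J))\le\rho(J)=\rho(R)+\rho'(W)-\rho'(W\cap Z)\le1.
\]
Since $V(J)\supsetneq R$, this contradicts either the maximality of $R$ or $\rho(V)\ge2$.

\medskip
\emph{Claim 2. Every triangle of $F$ has at most one vertex of degree $3$.}

Otherwise take $a,b,z,a',b'$ as in $(*)$. If $a'=b'$, then $\rho(\{a,b,z,a'\})\le12-10+1=3$, contrary to Claim~1. So $a'\ne b'$. By $(*)$, the graph $F-\{a,b\}+a'b'$ is not $3$-colorable, so it contains a $4$-critical graph $W$. As $F$ is critical, $a'b'$ is an edge of $W$ and is not an edge of $F$. Apply the theorem to the smaller graph $W$ and the members of $\mathcal T$ that it contains. This gives $\rho(V(W))\le\rho(W-a'b')\le1+2=3$, again contrary to Claim~1.

\medskip
A vertex of degree $d\ge4$ lies in at most $\lfloor d/2\rfloor\le2(d-3)$ members of $\mathcal T$. By Claim~2, and since $F$ has minimum degree at least $3$,
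\[
2|\mathcal T|\le\sum_{v\in V}2(d_F(v)-3)=2\bigl(2|E(F)|-3|V|\bigr).
\]
Thus $\rho(V)\le0$, a contradiction.
\end{proof}

\subsection{Application to injective coloring}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}(a)]
Suppose that $\chi_i(G)>3$, and use Section~\ref{sec:setup} with $k=3$ and equal lists. Let there be $s$ pairs and $t$ triples, so that $m=s+t$ and $I=2s+3t$. By Lemma~\ref{lem:transfer}, it suffices to show that
\[
\Phi:=8(n+m)-7I=8n-6s-13t\le1 .
\]

Let $F$ be a spanning $4$-critical subgraph of $\Gamma$. Assign each edge of $F$ to one hyperedge containing both its ends, and let $t'$ be the number of triples that receive three edges. Then $|E(F)|\le s+2t+t'$, and $F$ has $t'$ edge-disjoint triangles. Theorem~\ref{thm:crit} gives $3n+t'-1\le2s+4t+2t'$, so $3n-2s-5t\le1$. Hence
\[
\Phi=2(3n-2s-5t)-(I-2n)\le2-(I-2n).
\]
Every vertex lies in at least two hyperedges, so $I\ge2n$. We are done unless $I=2n$. In that case every vertex lies in exactly two hyperedges, and $\Phi=2s-t$. We show that $2s\le t$ by the Kempe chain argument familiar from Vizing's adjacency lemma.

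By~\eqref{eq:deg}, if a vertex lies in a pair, then its other hyperedge is a triple meeting that pair only in this vertex. So the pairs are disjoint and cover $2s$ vertices. If $2s>t$, some triple $\{a,b,z\}$ contains two of these vertices, say $a$ and $b$. Let their pairs be $\{a,a'\}$ and $\{b,b'\}$. The five vertices $a,b,z,a',b'$ are distinct.

Take a $3$-coloring $\varphi$ of $\Gamma-\{a,b\}$. By $(*)$, we may assume that $\varphi(a')=\varphi(b')=1$ and $\varphi(z)=2$. In the subgraph induced by colors $1$ and $2$, a vertex has at most one neighbor in each of its hyperedges. So this subgraph has maximum degree at most $2$, and each of $a',b',z$ has degree at most $1$ in it. These three vertices cannot all lie in one component, so some component contains exactly one of them. Interchange colors $1$ and $2$ on that component. By $(*)$, the new coloring extends to $\Gamma$, a contradiction.
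\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k=3$]
If $\mad(G)<\frac94$, then $8e(S)\le9|S|-1$ for all nonempty $S$. For $|S|\ge2$ this gives $8|S|-7e(S)\ge(|S|+7)/8>1$. For $|S|=1$ we have $8|S|-7e(S)=8$. So Theorem~\ref{thm:cubic}(a) applies.
\end{proof}

\section{One extra color}\label{sec:plus}

In the setup of Section~\ref{sec:setup}, Theorem~A has the following standard consequence.

\begin{itemize}
\item[$(**)$] If all vertices of $A\subseteq X$ have degree $k$ in $\Gamma$ and $\Gamma[A]$ is $2$-connected, then $\Gamma[A]$ is complete or an odd cycle.
\end{itemize}

Otherwise an $L$-coloring of $\Gamma-A$ would extend to $\Gamma$.

We now prove Theorem~\ref{thm:plus} and Theorem~\ref{thm:cubic}(b). For $\Delta\le2$, greedy coloring suffices. For $\Delta\ge5$, apply Theorem~\ref{thm:main} with $k=\Delta+1$, noting that $3k/(k+1)\ge\frac{18}7>\frac{28}{11}$. Two cases remain.

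\subsection{The case $\Delta=4$}

Suppose that $\chil(G)>5$, and use Section~\ref{sec:setup} with $k=5$. Let $m_j$ be the number of hyperedges of size $j$. Call a vertex \emph{special} if it lies in exactly two hyperedges, of sizes $3$ and $4$. By~\eqref{eq:deg}, it has degree $5$ in $\Gamma$, and its two hyperedges have no other common vertex.

The special vertices can thus be viewed as the edges of a simple bipartite graph on the hyperedges of sizes $3$ and $4$. A cycle in this graph would give an induced even cycle of special vertices in $\Gamma$, contrary to $(**)$. So the number $b$ of special vertices is at most $m_3+m_4$, and
\[
7I-9m=5m_2+12m_3+19m_4\ge5m_2+11m_3+18m_4+b.
\]
Distribute the right side among the vertices as follows. A hyperedge of size $2$, $3$ or $4$ gives $\frac52$, $\frac{11}3$ or $\frac92$, respectively, to each of its vertices. Each special vertex receives an additional $1$.

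A vertex in four hyperedges receives at least $10$. For a vertex in exactly three, their sizes sum to at least $8$ by~\eqref{eq:deg}. It therefore receives at least $\min\{\frac92+5,\frac{22}3+\frac52\}>9$. A vertex in exactly two either lies in two hyperedges of size $4$ and receives $9$, or is special and receives $\frac{11}3+\frac92+1>9$. Thus $7I-9m\ge9n$, and Lemma~\ref{lem:transfer} gives $\mad(G)\ge\frac{18}7$.

\subsection{The case $\Delta=3$}

Suppose that $\chi_i(G)>4$, and use Section~\ref{sec:setup} with $k=4$ and equal lists. Let there be $s$ pairs and $t$ triples, so that $|E(\Gamma)|\le s+3t$. The graph $\Gamma$ has minimum degree at least $4$ and a spanning $5$-critical subgraph. Using Theorem~B for the second inequality, we get
\begin{align}
2n&\le s+3t,\label{eq:a}\\
9n-5&\le4s+12t.\label{eq:b}
\end{align}
By~\eqref{eq:b}, $9(n+m)-7I=9n-5s-12t\le5$. With Lemma~\ref{lem:transfer}, this proves Theorem~\ref{thm:cubic}(b).

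It remains to show that $\mad(G)\ge\frac{28}{11}$. Every vertex lies in two or three hyperedges. By~\eqref{eq:deg}, at least one of them is a triple, so $t\ge1$. Let $D$ be the set of vertices in exactly two hyperedges. Then $|D|=3n-I=3n-2s-3t$. We claim that $|D|\le t-1$.

Each $x\in D$ has degree $4$ in $\Gamma$ and lies in two triples that meet only in $x$. So $D$ is the edge set of a simple graph $J$ whose vertices are the triples, and $\Gamma[D]$ is the line graph of $J$. By $(**)$, $J$ has no even cycle.

Suppose that $C$ is a cycle of $J$ and that an edge $x\notin E(C)$ of $J$ has an end on $C$. Then $E(C)\cup\{x\}$ induces a $2$-connected subgraph of $\Gamma$ that is not a cycle. This subgraph is not complete either. That is clear if $C$ has length at least $4$; if $C$ is a triangle, then $x$ is disjoint from one of its edges. This contradicts $(**)$. Hence every component of $J$ is a tree or an odd cycle.

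If the claim fails, then all components of $J$ are odd cycles and $|D|=t$. So $3n=2s+4t$, and \eqref{eq:b} gives $s\le2$. Each triple contains exactly one vertex of $X\setminus D$. Thus $\Gamma-D$ has at most $s\le2$ edges, and we can color it properly with colors $1$ and $2$.

Label each triple with the color of its vertex outside $D$. Each component of $J$ is an odd cycle, so it has two consecutive triples with the same label. Their common vertex in $D$ has three available colors, and every vertex of $D$ has at least two. Color each cycle of $\Gamma[D]$ greedily in cyclic order, ending at a vertex with three available colors. This gives a $4$-coloring of $\Gamma$, a contradiction.

The claim is proved. It can be written as
\begin{equation}\label{eq:c}
3n+1\le2s+4t.
\end{equation}
Adding \eqref{eq:a}, $\frac12$ times \eqref{eq:b}, and $\frac52$ times \eqref{eq:c} gives $14n\le8s+19t$. This is equivalent to $11I\ge14(n+m)$. By Lemma~\ref{lem:transfer}, $\mad(G)\ge\frac{28}{11}$, which completes the proof of Theorem~\ref{thm:plus}.\qed

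\begin{thebibliography}{99}

\bibitem{BLP1} M. Bonamy, B. L\'ev\^eque and A. Pinlou, 2-distance coloring of sparse graphs, \emph{J. Graph Theory} 77 (2014), 190--218.

\bibitem{BLP2} M. Bonamy, B. L\'ev\^eque and A. Pinlou, List coloring the square of sparse graphs with large degree, \emph{European J. Combin.} 41 (2014); arXiv:1308.4197.

\bibitem{B} O. V. Borodin, Criterion of chromaticity of a degree prescription (in Russian), \emph{Abstracts of IV All-Union Conference on Theoretical Cybernetics}, Novosibirsk, 1977, 127--128.

\bibitem{BI} O. V. Borodin and A. O. Ivanova, List injective colorings of planar graphs, \emph{Discrete Math.} 311 (2011), 154--165.

\bibitem{BKW} O. V. Borodin, A. V. Kostochka and D. R. Woodall, List edge and list total colourings of multigraphs, \emph{J. Combin. Theory Ser. B} 71 (1997), 184--204.

\bibitem{BLY} Y. Bu, K. Lu and S. Yang, Two smaller upper bounds of list injective chromatic number, \emph{J. Comb. Optim.} 29 (2015).

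\bibitem{CKY} D. W. Cranston, S.-J. Kim and G. Yu, Injective colorings of sparse graphs, \emph{Discrete Math.} 310 (2010), 2965--2973; arXiv:1007.0786.

\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin and H. Taylor, Choosability in graphs, \emph{Congr. Numer.} 26 (1980), 125--157.

\bibitem{KY4} A. Kostochka and M. Yancey, Ore's conjecture for $k=4$ and Gr\"otzsch's theorem, \emph{Combinatorica} 34 (2014), 323--329; arXiv:1209.1173.

\bibitem{KY} A. Kostochka and M. Yancey, Ore's conjecture on color-critical graphs is almost true, \emph{J. Combin. Theory Ser. B} 109 (2014), 73--101.

\bibitem{LS} H. La and K. \v{S}torgel, 2-distance, injective, and exact square list-coloring of planar graphs with maximum degree 4, arXiv:2205.07968.

\bibitem{LST} B. Lu\v{z}ar, R. \v{S}krekovski and M. Tancer, Injective colorings of planar graphs with few colors, \emph{Discrete Math.} 309 (2009), 5636--5649.

\bibitem{MS} B. Moore and E. Smith-Roberge, A density bound for triangle-free 4-critical graphs, arXiv:2012.01503.

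\end{thebibliography}

\end{document}
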